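# A short proof of the secrecy capacity of the compound Gaussian MIMO wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer and Loyka found the strong secrecy capacity of a Gaussian MIMO wiretap channel whose eavesdropper is known only through a bound on its spectral norm. We give a short, self-contained proof of their theorem, including the closed form and the saddle point. The converse is three applications of data processing. Achievability is one application each of Markov's and Jensen's inequalities to a Gaussian likelihood ratio, followed by expurgation. No coding theorem is quoted and nothing is discretized. A change of decoder and a Gram–Schmidt estimate give the extension to an uncertain legitimate channel.

## 1. The theorem

Logarithms are natural, $B^\dagger$ is the adjoint of $B$, and $\preceq$ is the positive semidefinite order.

An input of block length $n$ is a matrix $X\in\mathbb C^{d\times n}$. For a matrix $B$ with $d$ columns, *channel $B$* outputs
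$$Y_B=BX+N,$$
where $N$ has independent $\mathcal{CN}(0,1)$ entries and is independent of the input. The mutual information of one use with input $\mathcal{CN}(0,R)$ is
$$J_B(R)=\ln\det(I+BRB^\dagger)=\ln\det(I+R^{1/2}B^\dagger BR^{1/2}).$$

The legitimate channel $H$ is known. The eavesdropper's channel is any $G$ with $G^\dagger G\preceq\epsilon I$, where $\epsilon>0$. No degradedness is assumed.

A code has $K$ messages, a stochastic encoder and a decoder. For a uniform message $M$, it must satisfy $\mathbb E\|X\|_F^2\le nP$, where $P>0$. A rate $r$ is achievable if there are codes with $\liminf n^{-1}\ln K\ge r$, vanishing maximal error probability, and
$$\sup_G I(M;Y_G)\to0 .$$
The compound secrecy capacity is the supremum of the achievable rates.

**The power allocation.** Rotate the input so that $H^\dagger H=\operatorname{diag}(g_1,\dots,g_d)$ with $g_1\ge\dots\ge g_d$. If $g_1\le\epsilon$, set $\lambda=0$ and all $p_i=0$. Otherwise define $p_i\ge0$ by
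$$(1+g_ip_i)(1+\epsilon p_i)=\max\{1,(g_i-\epsilon)/\lambda\},\tag{1}$$
with $\lambda>0$ chosen so that $\sum_i p_i=P$. This is possible because the sum decreases continuously from $\infty$ to $0$ as $\lambda$ runs over $(0,g_1-\epsilon]$. Put
$$R^*=\operatorname{diag}(p_i),\qquad C^*=\sum_i\ln\frac{1+g_ip_i}{1+\epsilon p_i},\qquad G_0=\sqrt\epsilon\,I .$$

The active modes, those with $p_i>0$, are those with $g_i>\epsilon+\lambda$. Solving the quadratic (1) for them gives the closed forms of [1]:
$$p_i=\frac{\epsilon+g_i}{2\epsilon g_i}z_i,\qquad z_i=\sqrt{1+\frac{4\epsilon g_i}{(\epsilon+g_i)^2}\Big(\frac{g_i-\epsilon}{\lambda}-1\Big)}-1,$$
$$C^*=\sum_{i\text{ active}}\Big[\ln\frac{g_i}{\epsilon}+\ln\frac{2\epsilon+(\epsilon+g_i)z_i}{2g_i+(\epsilon+g_i)z_i}\Big].$$

**Theorem 1** (Schaefer–Loyka [1, Theorem 4]). *The compound secrecy capacity is $C^*$, and so is the secrecy capacity against the single eavesdropper $G_0$. It is achieved by Gaussian codebooks with covariance $R^*$. For all $R\succeq0$ with $\operatorname{tr}R\le P$ and all admissible $G$,*
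$$J_H(R)-J_{G_0}(R)\ \le\ C^*\ \le\ J_H(R^*)-J_G(R^*).\tag{2}$$
*Consequently $C^*=\max_R\min_G\,[J_H(R)-J_G(R)]=\min_G\max_R\,[J_H(R)-J_G(R)]$.*

Our converse needs only vanishing average error and weak secrecy, $I(M;Y_{G_0})=o(n)$. Our codes have exponentially small error and leakage under every message distribution.

## 2. Previous proofs and what is new

The proof in [1] rests on five outside inputs:

1. the strong secrecy theorem for finite families of discrete channels [2];
2. approximation of arbitrary families by finite ones [3], with a continuity estimate for the leakage [4];
3. simultaneous quantization of the input and output alphabets [5];
4. the capacity theorem for the Gaussian MIMO wiretap channel [6, 7, 8];
5. the covariance optimization for an isotropic eavesdropper [9].

The shortest route I can assemble from the literature is different. One reduces to $G_0$ by degradation and notes, as in [9], that the resulting channel is parallel. One then quotes the capacity of parallel Gaussian wiretap channels [10] and a strong secrecy theorem with a cost constraint [11]. Written out, this route needs a general coding theorem, single-letterization, a reduction to independent inputs, scalar Gaussian optimality and a power optimization.

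Later work gives lattice codes within a constant gap of capacity for a different uncertainty set [12], and one-shot achievability bounds based on covering the uncertainty set [13].

**What is new is the proof.** It uses none of the five inputs above, nor [10] or [11].

- **The converse is the single chain (7).** We replace the eavesdropper by the channel with power gains $\min(g_i,\epsilon)$, which both receivers can simulate. Comparing $n$-letter output laws with those produced by $R^*$ then gives a bound that is linear in the input powers. This replaces all four converse steps just listed. It also proves the harder half of (2) and covers rank-constrained eavesdroppers unchanged.
- **Achievability uses the same likelihood ratio.** Reliability is a negative moment of it, and secrecy is a positive moment.
- **An uncertain legitimate channel needs no covering argument.** All possible outputs have their rows in one subspace of bounded dimension. One failure event therefore serves all channels (Section 4).

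The individual tools are known. Degradation is used for uncertain eavesdroppers in [14, 15]. The random-coding bound and expurgation are classical [16]. The Jensen step is the resolvability argument of Hayashi [17] and Hou and Kramer [18]. The divergence comparison in (7) is the tangent form of the concavity of $I(X;Y)-I(X;Z)$ for degraded channels [19], and a similar expression appears in the optimality conditions of [20]. The decoder in Section 4 is a variant of that of Lomnitz and Feder [21]. Inequality (10) is due to Sun, Koksal and Shroff [22], and we give it a short direct proof.

From information theory we assume only the chain rule, nonnegativity of relative entropy $D$, data processing and Fano's inequality.

## 3. Proof of Theorem 1

### 3.1 Two facts about Gaussian channels

**Lemma** (simulation). *If $A^\dagger A\preceq B^\dagger B$, then channel $A$ is channel $B$ followed by a random map that does not depend on the input.*

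*Proof.* Since $\|Ax\|\le\|Bx\|$, the map $Bx\mapsto Ax$ is a well-defined contraction on the range of $B$. Extending it by zero on the orthogonal complement gives $A=TB$ with $\|T\|\le1$. With fresh noise $N'$, the matrix $TY_B+(I-TT^\dagger)^{1/2}N'$ equals $AX$ plus standard Gaussian noise. ∎

**The likelihood ratio.** Call an input *Gaussian* if its columns are i.i.d. $\mathcal{CN}(0,R^*)$, and write $J_B=J_B(R^*)$. Let $W_B(y|x)$ be the transition density of channel $B$, and let $Q_B$ be its output density under the Gaussian input. Define
$$f_B(x,y)=W_B(y|x)/Q_B(y).$$
By the definition of $Q_B$,
$$\mathbb E f_B(X',y)=1\quad\text{for Gaussian $X'$ and every fixed }y.\tag{3}$$

With $\Sigma=I+BR^*B^\dagger$, we have
$$\ln f_B(x,y)=nJ_B+\operatorname{tr}(y^\dagger\Sigma^{-1}y)-\|y-Bx\|_F^2 .$$
Let $X$ be any input of finite energy, and put $S=n^{-1}\mathbb E XX^\dagger$. Then $n^{-1}\mathbb E\,Y_BY_B^\dagger=\Sigma+B(S-R^*)B^\dagger$, so
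$$I(X;Y_B)+D(P_{Y_B}\|Q_B)=\mathbb E\ln f_B(X,Y_B)=nJ_B+n\operatorname{tr}\big[B^\dagger\Sigma^{-1}B\,(S-R^*)\big].\tag{4}$$
In particular, both terms on the left are finite. If $B^\dagger B=\operatorname{diag}(c_i)$, then
$$B^\dagger\Sigma^{-1}B=(I+B^\dagger BR^*)^{-1}B^\dagger B=\operatorname{diag}\Big(\frac{c_i}{1+c_ip_i}\Big).\tag{5}$$

For Gaussian $X$, put $F_B=f_B(X,Y_B)$. Then $\ln F_B$ is a sum of $n$ i.i.d. terms of mean $J_B$. Each term is a quadratic polynomial in Gaussian variables, so its moment generating function is finite near $0$. Hence, for small $s$ of either sign,
$$\mathbb E F_B^{\,s}=\exp\{n(sJ_B+O(s^2))\},\tag{6}$$
where the implied constant does not depend on $n$.

### 3.2 Converse and saddle point

Put $h_i=\min(g_i,\epsilon)$ and $A=\operatorname{diag}(\sqrt{h_i})$. By the Lemma, both $H$ and $G_0$ can simulate $A$. Since $h_ip_i=\epsilon p_i$ for every $i$, we have $J_H-J_A=C^*$ and
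$$\mu_i:=\frac{g_i}{1+g_ip_i}-\frac{h_i}{1+h_ip_i}=\frac{(g_i-\epsilon)_+}{(1+g_ip_i)(1+\epsilon p_i)}.$$
By the choice of the $p_i$, we have $\mu_i\le\lambda$, with equality when $p_i>0$. Thus $\sum_i\mu_ip_i=\lambda P$.

Let $(M,X)$ be any pair independent of the noise, with $\operatorname{tr}S\le P$. Then
$$\begin{aligned}
I(M;Y_H)-I(M;Y_{G_0})
&\le I(M;Y_H)-I(M;Y_A)\\
&\le I(X;Y_H)-I(X;Y_A)\\
&\le \mathbb E\ln f_H(X,Y_H)-\mathbb E\ln f_A(X,Y_A)\\
&= nC^*+n\sum_i\mu_i(S_{ii}-p_i)\ \le\ nC^*.
\end{aligned}\tag{7}$$
The first three inequalities are data processing:

- The first is $I(M;Y_A)\le I(M;Y_{G_0})$.
- The second is $I(X;Y_A|M)\le I(X;Y_H|M)$, because $I(M;Y_B)=I(X;Y_B)-I(X;Y_B|M)$.
- By (4), the third is $D(P_{Y_A}\|Q_A)\le D(P_{Y_H}\|Q_H)$. This holds because the simulation sends $P_{Y_H}$ to $P_{Y_A}$ and $Q_H$ to $Q_A$.

The equality follows from (4) and (5). The last step is $\sum_i\mu_iS_{ii}\le\lambda P=\sum_i\mu_ip_i$.

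For a code with average error probability $P_e$, Fano's inequality and (7) give
$$(1-P_e)\ln K\le\ln2+I(M;Y_H)\le\ln 2+I(M;Y_{G_0})+nC^* .$$
So no rate above $C^*$ is achievable, even against $G_0$ alone.

Taking $n=1$ and $M=X\sim\mathcal{CN}(0,R)$ in (7) gives the left half of (2). The right half holds because $J_G\le J_{G_0}$ by the Lemma, and $J_H-J_{G_0}=C^*$.

### 3.3 Achievability

We may assume $C^*>0$. Fix $0<r<C^*$ and choose $\ell$ with
$$J_{G_0}<\ell<J_H-r .$$
Let $K=\lceil e^{nr}\rceil$ and $L=\lceil e^{n\ell}\rceil$. Draw independent Gaussian codewords $X_{ml}$ for $m\le K$ and $l\le L$. To send $m$, transmit $X_{ml}$ with $l$ uniform. The receiver chooses the pair $(m,l)$ that maximizes $f_H(X_{ml},Y_H)$, and ties count as errors. Let $0<s\le1$.

**Reliability.** Let $\mathrm{err}_m$ be the error probability of message $m$ for a given codebook. Condition on the transmitted word and the output. By (3) and Markov's inequality, any other given word scores at least the true score $F_H$ with probability at most $1/F_H$. Therefore
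$$\mathbb E\,\mathrm{err}_m\le\mathbb E\min\{1,KL/F_H\}\le(KL)^s\,\mathbb EF_H^{-s}.\tag{8}$$

**Secrecy.** For a given codebook, let $P_m$ be the law of $Y_{G_0}$ when $m$ is sent, and put $D_m=D(P_m\|Q_{G_0})$. Its density ratio is
$$P_m(z)/Q_{G_0}(z)=\frac1L\sum_l f_{G_0}(X_{ml},z).$$
When averaging over codebooks, symmetry lets us assume that $X_{m1}$ was sent. Put $Z=G_0X_{m1}+N$. Apply Jensen's inequality to the other $L-1$ words, which are independent of $(X_{m1},Z)$, and use (3):
$$\mathbb E D_m=\mathbb E\ln\Big(\frac1L\sum_l f_{G_0}(X_{ml},Z)\Big)\le\mathbb E\ln\Big(1+\frac{F_{G_0}}L\Big)\le\frac{\mathbb EF_{G_0}^{\,s}}{sL^s}.\tag{9}$$
The last step uses $s\ln(1+u)\le\ln(1+u^s)\le u^s$ for $u\ge0$.

By (6) and the choice of $\ell$, the bounds (8) and (9) both decay exponentially for a small fixed $s$. Let $\eta_n$ be their sum.

**Choosing the code.** Call $m$ *good* if
$$\mathrm{err}_m+D_m\le4\eta_n\qquad\text{and}\qquad\sum_l\|X_{ml}\|_F^2\le nLP .$$
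The first condition fails with probability at most $1/4$. The sum in the second consists of $nL$ i.i.d. column energies, with mean at most $P$ and finite positive variance. By the central limit theorem, the second condition fails with probability at most $1/2+o(1)$. So for large $n$, some codebook has at least $K/5$ good messages.

Fix such a codebook and use only its good messages. Keep the same decoder, replacing any discarded message it outputs by a fixed good one. This code has asymptotic rate at least $r$, meets the power constraint for each message, and has maximal error at most $4\eta_n$.

Finally, $G_0$ can simulate every admissible $G$. So for every distribution of $M$ on the good messages,
$$I(M;Y_G)\le I(M;Y_{G_0})=\sum_m\Pr(M=m)D_m-D(P_{Y_{G_0}}\|Q_{G_0})\le4\eta_n .$$
This completes the proof of Theorem 1. ∎

## 4. Uncertain legitimate channel and rank constraints

The same argument proves the three extensions in [1, Theorems 5–7].

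Let $H_0$ be a $b\times d$ matrix, with the input rotated so that $H_0^\dagger H_0=\operatorname{diag}(\sigma_i^2)$ and $\sigma_1\ge\dots\ge\sigma_d\ge0$. Fix $\rho\ge0$ and an integer $k$ with $\operatorname{rank}H_0\le k\le d$. The admissible channels are now those with
$$\|H-H_0\|\le\rho,\qquad G^\dagger G\preceq\epsilon I,\qquad\operatorname{rank}G\le k,$$
where $\|\cdot\|$ is the spectral norm. Neither the encoder nor the decoder knows $H$, and the error must vanish uniformly in $H$.

Put $g_i=(\sigma_i-\rho)_+^2$, and define $p_i$, $R^*$ and $C^*$ from these gains as before. Set
$$H_w=H_0\operatorname{diag}(\sqrt{g_i}/\sigma_i),\qquad G_w=\sqrt\epsilon\,[\,I_j\ \ 0\,],$$
where $0/0=0$ and $j$ is any integer with $\operatorname{rank}H_0\le j\le k$. Both channels are admissible.

**Theorem 2.** *The compound secrecy capacity is $C^*$, and so is the secrecy capacity of the pair $(H_w,G_w)$. It is achieved by Gaussian codebooks with covariance $R^*$. For all admissible $R$, $H$ and $G$,*
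$$J_{H_w}(R)-J_{G_w}(R)\le C^*\le J_H(R^*)-J_G(R^*).$$

The case $\rho=0$ is Theorem 5 of [1], and the case $k=d$ is Theorem 6. The general case is Theorem 7, where our $\epsilon$ is written $\epsilon^2$.

*Proof.* **Converse.** We have $H_w^\dagger H_w=\operatorname{diag}(g_i)$. Also $A^\dagger A\preceq G_w^\dagger G_w$, because $g_i=0$ for $i>j$. So (7) holds verbatim for $(H_w,G_w)$. This gives the converse and the left inequality.

**The right inequality.** Since $J_G\le J_{G_0}$, it suffices to show that every admissible $H$ satisfies
$$J_H\ge J:=\sum_i\ln(1+g_ip_i).\tag{10}$$
The number $e^{J_H}$ is the Gram determinant of the columns of $\begin{pmatrix}I\\ H(R^*)^{1/2}\end{pmatrix}$. It is therefore the product of the squared distances from each column to the span of the earlier ones.

The $i$th squared distance equals $\|v\|^2+\|Hx\|^2$ for some $v=(v_1,\dots,v_{i-1},1,0,\dots,0)^T$, where $x=(R^*)^{1/2}v$. As $x$ is supported on the first $i$ coordinates,
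$$\|Hx\|\ge\|H_0x\|-\rho\|x\|\ge(\sigma_i-\rho)\|x\| .$$
Also $\|v\|^2\ge1$ and $\|x\|^2\ge p_i$. So the squared distance is at least $1+g_ip_i$, which proves (10).

**The decoder.** Use the codebook of Section 3.3 with $J_{G_0}<\ell<J-r$. The secrecy bound (9) is unchanged, so only (8) needs replacing.

Generate the codewords as $X_{ml}=(R^*)^{1/2}U_{ml}$, where $U_{ml}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. For a matrix $U$ with rows $u_1,\dots,u_d$ and a subspace $V$ of row vectors in $\mathbb C^n$, define
$$\tau(U,V)=\prod_{i=1}^d\frac{\operatorname{dist}\big(u_i,\,V+\operatorname{span}(u_1,\dots,u_{i-1})\big)^2}{\|u_i\|^2}=\frac{\det(U\Pi U^\dagger)}{\prod_i\|u_i\|^2},$$
where $\Pi$ is the orthogonal projection onto $V^\perp$. Enlarging $V$ can only decrease $\tau$. On receiving $Y$, the decoder minimizes $\tau(U_{ml},\operatorname{row}Y)$, where $\operatorname{row}Y$ is the row space of $Y$.

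Let $U$ correspond to the transmitted word, let $N$ be the receiver's noise, and put $\Omega=\begin{pmatrix}U\\N\end{pmatrix}$. Choose $\delta>0$ with $r+\ell+2d\delta<J$, and put $t=e^{2d\delta-J}$.

**The transmitted word.** By the law of large numbers, with probability tending to $1$,
$$ne^{-\delta}I\preceq\Omega\Omega^\dagger\preceq ne^{\delta}I.\tag{11}$$
Assume (11), and take any admissible $H$. Put $B=H(R^*)^{1/2}$ and $\Gamma=(I+B^\dagger B)^{-1}$. Then $Y=BU+N$ and
$$U-\Gamma B^\dagger Y=\Gamma\,[\,I\ \ {-B^\dagger}\,]\,\Omega .$$
For $V=\operatorname{row}Y$ we have $Y\Pi=0$, and hence
$$U\Pi U^\dagger\preceq(U-\Gamma B^\dagger Y)(U-\Gamma B^\dagger Y)^\dagger\preceq ne^\delta\,\Gamma(I+B^\dagger B)\Gamma=ne^{\delta}\Gamma .$$
Now $\det\Gamma=e^{-J_H}\le e^{-J}$ by (10), and $\|u_i\|^2\ge ne^{-\delta}$ by (11). Thus $\tau(U,\operatorname{row}Y)\le t$ for all admissible $H$ simultaneously.

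**The other words.** Whatever $H$ is, $\operatorname{row}Y\subseteq\operatorname{row}\Omega$. So every other word $U'$ satisfies
$$\tau(U',\operatorname{row}Y)\ge\tau(U',\operatorname{row}\Omega),$$
and $U'$ is independent of $\Omega$.

Let $a=b+2d$ and $n>a+1$. Condition on $\Omega$ and on the first $i-1$ rows of $U'$. The subspace in the $i$th factor of $\tau(U',\operatorname{row}\Omega)$ is then fixed and has dimension at most $a$. Enlarge it to dimension $a$, which can only decrease the factor. By unitary invariance, the resulting factor $\beta$ is the fraction of a standard complex Gaussian vector's energy that lies in $n-a$ given coordinates. It has the $\mathrm{Beta}(n-a,a)$ law, so
$$\mathbb E\beta^{-(n-a-1)}=\frac{(n-1)!}{(n-a-1)!\,(a-1)!}\int_0^1(1-u)^{a-1}du=\binom{n-1}{a}\le n^a .$$
Successive conditioning over the $d$ rows and Markov's inequality give
$$\Pr\{\tau(U',\operatorname{row}\Omega)\le t\}\le n^{ad}\,t^{\,n-a-1}.$$

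**Conclusion.** Decoding succeeds for every admissible $H$ unless (11) fails or some other word has $\tau(U',\operatorname{row}\Omega)\le t$. This failure event does not involve $H$, and its probability is at most
$$o(1)+KL\,n^{ad}\,t^{\,n-a-1}\to0.\tag{12}$$
Let $\mathrm{err}_m$ be its conditional probability given the codebook and the message $m$. Choose the code as in Section 3.3, with (12) in place of (8). ∎

## 5. Remarks

**A power constraint on every codeword.** The capacities are unchanged if every codeword must satisfy $\|X\|_F^2\le nP$. The converse still applies.

For achievability, replace $R^*$ by $\theta R^*$ throughout the construction, with $\theta<1$ close to $1$, and condition each codeword on the constraint. The conditioned law is at most $\kappa_n$ times the Gaussian law, and $\kappa_n\to1$ by the law of large numbers. Then (3) becomes $\mathbb Ef_B(X',y)\le\kappa_n$. The bounds (8) and (12) grow by a factor of at most $\kappa_n^2$, and the bound (9) becomes
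$$\ln\kappa_n+\kappa_n\,\mathbb EF_{G_0}^{\,s}/(sL^s).$$
All three still tend to zero, and the energy condition in the definition of a good message now always holds.

**Scope.** On the way to its Gaussian theorems, [1] also gives bounds for general alphabets (its Theorems 2 and 3). The proof above bypasses those bounds and does not reprove them.
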